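\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{The bouncing ball driven by a crank: a sharp scaling law for the onset of Fermi acceleration}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A particle bounces between a fixed wall and a wall driven by a crank and a connecting rod. The motion has amplitude $\epsilon$, and the wall velocity becomes discontinuous when the ratio $r$ of crank to rod reaches $1$. Leonel and Silva found numerically, in a simplified mapping, that the velocity of the particle saturates at a value close to a multiple of $(1-r)^{-1/2}$. We prove that the lowest invariant spanning curve has height of exact order $\sqrt{\epsilon/(1-r)}$, uniformly in both parameters, for the complete model as well as the simplified one. We also construct orbits that climb to this height. For fixed $\epsilon$, the largest average velocity that an initially slow particle can have over $n$ collisions is of exact order $\min\{n^{1/2},(1-r)^{-1/2}\}$. At $r=1$ this gives Fermi acceleration at the optimal rate.
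\end{abstract}

\section{Introduction}

The Fermi--Ulam model describes a particle in elastic collision with two heavy walls, one at rest and the other in periodic motion \cite{ulam}. The possibility of unlimited energy gain, or Fermi acceleration, depends on the smoothness of this motion. For a smooth wall, Kolmogorov--Arnold--Moser (KAM) theory provides invariant spanning curves at high energy, and these bound every orbit \cite{llc,pust,ll}. If the wall velocity jumps, the curves may be absent. Zharnitsky \cite{zh} found unbounded orbits in such a case. De Simoi and Dolgopyat \cite{dd1} reduced the high energy dynamics of a wall with one jump per period to a sawtooth map. In the hyperbolic case they showed that escaping orbits have zero measure but full dimension, and they later proved ergodicity for most dispersing walls \cite{dd2}. Dong and Zhou \cite{dz} treated Ulam's piecewise linear wall at resonance.

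Less is known about the passage from smooth walls to discontinuous ones. The height of the lowest spanning curve is commonly estimated by a local comparison with the standard map \cite{llc,lms}. Rigorous criteria for the absence of curves go back to Herman \cite{herman}, Mather \cite{mather84} and MacKay and Percival \cite{mp}. They have been developed for impact models by Mar\`o \cite{maro} and, recently, by Lamas and Mar\`o \cite{lm}. Leonel and Silva \cite{ls} proposed a model in which a single parameter controls the passage. Their wall is moved by a crank and a connecting rod whose lengths are in the ratio $r=1-\mu$. For a simplified mapping with amplitude $\epsilon=0.01$, they fitted the long time average velocity by $V_{\rm sat}\propto\mu^{-0.460(6)}$, read the exponent as $-1/2$, and inferred Fermi acceleration at $\mu=0$. We know of no derivation of this exponent. The standard map estimate does not give it. That estimate, like any test that compares the largest acceleration of the wall with the twist of one flight, leads to a height of order $\mu^{-1/4}$.

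In this paper we prove that the height is of order $\sqrt{\epsilon/\mu}$, with matching upper and lower bounds and without simplifying the model. We also find how many collisions are needed to reach it. The upper bound rests on a KAM theorem adapted to a perturbation that is concentrated near two phases of the wall. The accelerating orbits come from a variational construction that is uniform in $r$. Our lower bounds concern the invariant curves and the fastest orbits. We do not prove a lower bound for the average over a randomly chosen ensemble, which is the quantity simulated in \cite{ls}.

The paper is organised as follows. Section~\ref{s2} presents the two mappings and states the results. Section~\ref{s3} locates the lowest invariant spanning curve, and Section~\ref{s4} constructs the accelerating orbits. Conclusions are given in Section~\ref{s5}. The KAM iteration is carried out in the Appendix.

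\section{The model and the mapping}\label{s2}

We use the dimensionless variables of \cite{ls}. The fixed wall is at $1$ and the moving wall is at
\[
s(t)=\epsilon\left[\cos t-\frac{r\sin^2t}{1+W(t)}\right],\qquad W(t)=\sqrt{1-r^2\sin^2t},\qquad 0\le r\le1 .
\]
Throughout, $0<\epsilon\le\epsilon_0<1$. The letters $c$ and $C$ denote positive constants that depend only on $\epsilon_0$ and may change from line to line. We write $a\asymp b$ for $cb\le a\le Cb$, and we put
\[
\mu=1-r,\qquad \delta=\sqrt{1-r^2}\in[\sqrt\mu,\sqrt{2\mu}],\qquad V_*=\sqrt{\epsilon/\mu},
\]
with $V_*=\infty$ when $r=1$.

Let $t_n$ be the time of the $n$th collision with the moving wall, let $V_n$ be the velocity just after it, and let $T_n=t_{n+1}-t_n$. The wall speed never exceeds $2\epsilon$. So for $V_n\ge8\epsilon$ there are no multiple hits, and the mapping is
\begin{equation}\label{map}
V_{n+1}=V_n+2\dot s(t_{n+1}),\qquad
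V_nT_n=\begin{cases}2-s(t_n)-s(t_{n+1})&\text{(complete model)},\\ 2&\text{(simplified model)}.\end{cases}
\end{equation}
In both cases $T_n\asymp1/V_n$. About slower particles we use only that $V_n\ge-2\epsilon$ and $|V_{n+1}|\le|V_n|+4\epsilon$.

We treat the two models together, setting $p=2$ for the complete one and $p=1$ for the simplified one. Their generating functions are
\[
h(t,t')=\frac{(2-s(t)-s(t'))^2}{2(t'-t)}\quad(p=2),\qquad h(t,t')=-2\ln(t'-t)-s(t)-s(t')\quad(p=1).
\]
For any increasing sequence $(t_n)$, define $V_n>0$ by the second equation in \eqref{map}. Then
\begin{equation}\label{EL}
E_n:=\partial_2h(t_{n-1},t_n)+\partial_1h(t_n,t_{n+1})=\Big(\frac{V_{n-1}+V_n}{2}\Big)^{p-1}\big(V_n-V_{n-1}-2\dot s(t_n)\big).
\end{equation}
Hence a sequence with $E_n=0$ and $V_n\ge8\epsilon$ for all $n$ is an orbit.

By an \emph{invariant spanning curve} we mean a Lipschitz graph over the circle of phases that lies in $\{V\ge8\epsilon\}$ and is mapped onto itself. Birkhoff's theorem, that every non-contractible invariant Jordan curve of an area preserving twist map is a Lipschitz graph \cite{herman}, shows that this is the natural class.

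Two questions arise: (i) how high is the lowest such curve, and (ii) how quickly can a slow particle reach that height? Both are answered by the following theorem.

\begin{theorem}\label{main}
The following hold for both models, all $0<\epsilon\le\epsilon_0$ and all $0\le r\le1$.
\begin{enumerate}
\item[(a)] If $r<1$, every invariant spanning curve lies above $V=cV_*$. For every $v\ge V_*$ there is an analytic invariant spanning curve in the band $v<V<Cv$.
\item[(b)] Every orbit satisfies $|V_n|\le C\big(|V_0|+\min\{\sqrt{\epsilon n},V_*\}\big)$ for as long as it is defined.
\item[(c)] Let $(v_n)_{n\in\mathbb Z}$ be any sequence with
\[
C\epsilon\le v_n\le cV_*,\qquad |v_{n+1}-v_n|\le c\,\epsilon\min\{1,\sqrt\epsilon/v_n\}.
\]
Then there is an orbit with $V_n\asymp v_n$ for all $n$.
\end{enumerate}
\end{theorem}

Call an initial condition \emph{slow} if $|V_0|\le C_0\epsilon$, where $C_0=C_0(\epsilon_0)$ is fixed and large enough. Let $\overline V_{\max}(n)$ be the supremum, over slow initial conditions, of the orbit average $\frac1n\sum_{j=1}^nV_j$.

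\begin{corollary}\label{cor}
For both models, all $n\ge1$ and all $0\le r\le 1$,
\[
c\min\{\epsilon n,\ \epsilon^{3/4}n^{1/2},\ V_*\}\le\overline V_{\max}(n)\le C\min\{\epsilon n,\ \epsilon^{1/2}n^{1/2},\ V_*\}.
\]
A single orbit attains the lower bound for all $n$. In particular, for fixed $\epsilon$, $\overline V_{\max}(n)$ is of exact order $\min\{n^{1/2},\mu^{-1/2}\}$.
\end{corollary}

We first record the properties of the wall that will be used.

\begin{lemma}\label{wall}
Let $r<1$.
\begin{enumerate}
\item[(i)] On the real line $|s|\le\epsilon$, $|\dot s|\le2\epsilon$ and $\ddot s\ge-(1+r)\epsilon$.
\item[(ii)] The function $s$ is holomorphic for $|\im z|\le\delta/2$. The majorant $M(t)=\max_{|z-t|\le\delta/2}|\ddot s(z)|$ satisfies $M\le C\epsilon/\delta$ and $\int_0^{2\pi}M\le C\epsilon$.
\item[(iii)] Let $t_*=\pi/2$ if $r\ge1/2$, and $t_*=\pi$ otherwise. There is an absolute constant $c_0\in(0,1)$ such that $\ddot s\ge\epsilon/(4\delta)$ on the set $J$ of points within $c_0\delta$ of $\pm t_*$ modulo $2\pi$.
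\end{enumerate}
\end{lemma}

\begin{proof}
We have $W^2=\delta^2+r^2\cos^2t\ge\cos^2t$ and $\ddot W+W=\delta^2W^{-3}$, and
\[
\dot s=-\epsilon\sin t\Big[1+\frac{r\cos t}{W}\Big],\qquad
\ddot s=\epsilon\Big[-\cos t-\frac{r\cos^2t}{W}+\frac{r\delta^2\sin^2t}{W^3}\Big].
\]
Thus $s$ is even and decreases from $s(0)=\epsilon$ to $s(\pi)=-\epsilon$, and (i) follows.

For $z=x+iy$ with $|y|\le\delta/2$,
\[
\re W(z)^2\ge\delta^2+r^2\cos^2x-\sinh^2y\ge W(x)^2/2 .
\]
Since $W\ge\delta$ and $|\dot W|\le1$ on the real line, $|W(z)|\ge W(t)/3$ whenever $|z-t|\le\delta/2$. Also $|r\cos z|^2=|W(z)^2-\delta^2|\le3|W(z)|^2$. Therefore $M\le C\epsilon(1+\delta^2W^{-3})$. This gives (ii), because $\int_0^{2\pi}\delta^2W^{-3}=\int_0^{2\pi}W\le2\pi$.

Finally, $\ddot s(\pi/2)=r\epsilon/\delta$ and $\ddot s(\pi)=(1-r)\epsilon$, so $\ddot s(\pm t_*)\ge\epsilon/(3\delta)$. Cauchy's estimate bounds the third derivative of $s$ by an absolute multiple of $\epsilon/\delta^2$, and (iii) follows.
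\end{proof}

Next we bound the growth of the velocity with the usual adiabatic invariant. Put $\ell=1-s$ if $p=2$, and $\ell=e^{-s}$ if $p=1$. Let $I_n=\ell(t_n)(V_n-\dot s(t_n))$, so that $I_n\asymp V_n$ when $V_n\ge8\epsilon$. If $a$ is the mean of $\dot\ell$ over $[t_n,t_{n+1}]$, then \eqref{map} gives
\[
I_{n+1}-I_n=\ell(t_n)^{p-1}\big(a-\dot\ell(t_n)\big)+\ell(t_{n+1})^{p-1}\big(a-\dot\ell(t_{n+1})\big).
\]
The variation of $\dot\ell$ over a period is at most $C\epsilon$. For $r<1$ this follows from Lemma~\ref{wall}, and for $r=1$ from $s=\epsilon(\cos t+|\cos t|-1)$. So, along any run of collisions with $V\ge8\epsilon$,
\begin{equation}\label{adi}
|I_n-I_j|\le C\epsilon\,(1+t_n-t_j)\qquad(j\le n).
\end{equation}

\begin{lemma}\label{growth}
Every orbit satisfies $|V_n|\le C(|V_0|+\sqrt{\epsilon n})$.
\end{lemma}

\begin{proof}
Let $n\ge1$ and $v=|V_n|$, and let $\theta$ be a small constant. We may assume $\theta v\ge|V_0|+8\epsilon$. Let $j\ge1$ be the first index such that $V_i>\theta v$ for all $j\le i\le n$. Then $V_j\le2\theta v$, so $I_n-I_j\ge cv$ if $\theta$ is small enough. Also $t_n-t_j\le Cn/v$. By \eqref{adi}, $v\le C\epsilon(1+n/v)$, and so $v\le C\sqrt{\epsilon n}$.
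\end{proof}

\section{The lowest invariant spanning curve}\label{s3}

In this section $r<1$. We prove parts (a) and (b) of Theorem~\ref{main}.

\subsection{Absence of curves below $cV_*$}

Let $\Gamma$ be an invariant spanning curve, and let $V_+$ be the maximum of $V$ on it. The mapping induces an increasing bi-Lipschitz map $g$ on the times, with $g(t+2\pi)=g(t)+2\pi$.

We claim that $V\asymp V_+$ on all of $\Gamma$. Start an orbit at a point with $V_0=V_+$. Each $t\in[t_0,t_0+2\pi)$ lies in some $[t_n,t_{n+1})$ with $t_n-t_0<2\pi$. By \eqref{adi}, $V_+\le C(V_n+\epsilon)\le CV_n$, and also $V_{n+1}\ge V_n/2$. Since $g$ is increasing, $g(t)-t<T_n+T_{n+1}\le C/V_+$. This proves the claim.

For almost every $t_0$, all the times $t_n=g^n(t_0)$, $n\in\mathbb Z$, have positive derivatives $\xi_n=dt_n/dt_0$. Differentiating \eqref{map} gives
\begin{equation}\label{jac}
\frac{y_{n+1}-y_n}{L_n}-\frac{y_n-y_{n-1}}{L_{n-1}}=-k_ny_n,\qquad y_n>0.
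\end{equation}
For $p=1$ we have $y_n=\xi_n$, $L_n=T_n^2$ and $k_n=\ddot s(t_n)$. For $p=2$ we have $y_n=w_n\xi_n$, $L_n=T_n$ and $k_n=2\ddot s(t_n)/w_n$, where $w_n=V_n-\dot s(t_n)=V_{n-1}+\dot s(t_n)\asymp V_+$.

The next lemma is a variable coefficient form of Herman's criterion \cite[Chapter II]{herman}. Its useful feature is that it assumes only a one-sided bound on $k_n$.

\begin{lemma}\label{ric}
Suppose that \eqref{jac} holds for all $n\in\mathbb Z$, with $L_n\ge L>0$ and $k_n\ge-k$, where $k>0$. If $k_0>0$, then $k_0(k_0+2k)\le4k/L$.
\end{lemma}

\begin{proof}
Put $B_n=(y_n-y_{n-1})/(L_{n-1}y_n)$ and $B_n'=(y_{n+1}-y_n)/(L_ny_n)$. Then
\[
B_n<1/L,\qquad B_n'=B_n-k_n,\qquad B_{n+1}=\frac{B_n'}{1+L_nB_n'},
\]
and the last denominator equals $y_{n+1}/y_n>0$. If $\beta=\sup_nB_n$ is positive, it follows that $\beta\le(\beta+k)/(1+L(\beta+k))$, that is, $L\beta(\beta+k)\le k$. Hence $B_n\le b$ for all $n$, where $b$ is the positive root of $Lb(b+k)=k$. Reversing the order of the indices gives $-B_n'\le b$. Thus $k_0=B_0-B_0'\le2b$, which is the assertion.
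\end{proof}

Let $a_\pm=\max(\pm\ddot s)$, and let $t_0$ tend to a maximum point of $\ddot s$. For $p=1$ we take $L=4/V_+^2$ and $k=a_-$. Since $a_+\ge r\epsilon/\delta$ and $a_-\le(1+r)\epsilon$, we obtain the explicit bounds
\begin{equation}\label{explicit}
V_+^2\ge\frac{a_+^2}{a_-}+2a_+,\qquad V_+\ge\frac{r}{1+r}\sqrt{\frac{\epsilon}{1-r}} .
\end{equation}
At $r=0$ the first one reads $4\epsilon/V_+^2\le4/3$, which is Mather's bound for the standard map \cite{mather84}. For $p=2$ we take $L=c/V_+$ and $k=Ca_-/V_+$, and we obtain $a_+/V_+\le C\sqrt{a_-}$.

In both models, therefore, $V_+\ge ca_+/\sqrt{a_-}\ge cV_*$ by Lemma~\ref{wall}. Since $V\asymp V_+$ on $\Gamma$, the first statement of Theorem~\ref{main}(a) is proved. The standard map estimate gives only $\sqrt{a_+}$. The gain comes from the fact that $a_+\asymp\epsilon/\delta$ diverges as $r\to1$, while $a_-$ stays bounded.

\subsection{Existence of curves above $V_*$}

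Let $\vartheta=(\sqrt5-1)/2$, and let $\omega$ be one of the numbers $2\pi(N+\vartheta)^{\pm1}$, $N=1,2,\dots$. Consecutive numbers in this family have ratio less than $3$. All of them satisfy
\begin{equation}\label{dio}
|e^{ik\omega}-1|\ge\tfrac12\min\{\omega,1/|k|\}\qquad(k\ne0).
\end{equation}
To see this, recall that $\operatorname{dist}(k\vartheta,\mathbb Z)\ge1/(3k)$ for $k\ge1$, which settles the plus sign. For the minus sign put $x=1/(N+\vartheta)$, and let $j$ be the integer nearest to $kx$. If $j=0$, then $|kx-j|\ge x$. Otherwise $j\le2kx$, and $|kx-j|=x|k-jN-j\vartheta|\ge x/(3j)\ge1/(6k)$. In either case \eqref{dio} follows from $|e^{ik\omega}-1|\ge4|kx-j|$.

For a $2\pi$-periodic holomorphic function $F$ we write
\[
\|F\|_{\varrho,q}=\sup_{|y|<\varrho}\|F(\cdot+iy)\|_{L^q(0,2\pi)} .
\]
Cauchy's formula gives $\|F'\|_{\varrho-\sigma,q}\le\sigma^{-1}\|F\|_{\varrho,q}$. We also write $u^\pm(\theta)=u(\theta\pm\omega)$, $\nabla_+u=u^+-u$ and $\nabla_-u=u-u^-$. For a generating function $H$, the equation for an invariant curve is
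\[
\E(u):=\partial_1H(u,u^+)+\partial_2H(u^-,u)=0 .
\]
The following result is proved in the Appendix. The error is measured in $L^1$ rather than in the supremum norm, and this is what yields the sharp power of $\delta$.

\begin{proposition}\label{kam}
For every $K\ge1$ there is $\eta>0$ with the following property. Let $\omega$ satisfy \eqref{dio} and let $0<\rho\le\min\{\omega,1\}/16$. Let $H(z_1,z_2)=H_0(z_2-z_1)+P(z_1,z_2)$ be real for real arguments. Suppose that $P$ is invariant under translation by $(2\pi,2\pi)$ and holomorphic on the polydiscs
\[
\Delta_x=\{|z_1-x|\le4\rho,\ |z_2-x-\omega|\le4\rho\},\qquad x\in\mathbb R .
\]
Assume that
\begin{enumerate}
\item[(H1)] $H_0''(\omega)=1$, and $H_0(d)$ is holomorphic with $|H_0'''(d)|\le K/\omega$ for $|d-\omega|\le\omega/2$;
\item[(H2)] $|D^2P|\le m(x)$ on $\Delta_x$, where $m$ is $2\pi$-periodic, $m\le\eta$ and $\int_0^{2\pi}m\le K\rho^2$;
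\item[(H3)] $\E_0=\E(\id)$ satisfies $\|\E_0\|_{\rho,1}\le\eta\rho^2\omega$ and $\|\E_0'\|_{\rho,1}\le\eta\rho^2$.
\end{enumerate}
Then $\E(u)=0$ has a real analytic solution with $u-\id$ periodic and $|u'-1|\le1/2$.
\end{proposition}

To apply it we pass to the adiabatic time (compare \cite{zh,dd1}). Let $G$ be the constant multiple of $\ell^p$ for which $\int_0^{2\pi}dt/G=2\pi$. Define $t=\chi(x)$ by $\chi'=G(\chi)$ and $\chi(0)=0$, so that $\chi(x+2\pi)=\chi(x)+2\pi$.

On the real line $G\asymp1$. By Lemma~\ref{wall}, $|G'|\le C\epsilon$ and $|G''|\le C(|\ddot s|+\epsilon)$ for $|\im z|\le\delta/2$. Cauchy's existence theorem therefore extends $\chi$ to a strip $|\im z|\le\delta_1=c\delta$. For $x$ real and $|z-x|\le\delta_1$, the function $f=\chi'=G\circ\chi$ obeys
\[
\re f(z)\ge c,\quad|f(z)|\le C,\quad|f'(z)|\le C\epsilon,\quad|f''(z)|+\epsilon\le M_0(x):=C\big(M(\chi(x))+\epsilon\big).
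\]
Note that $\int_0^{2\pi}M_0\le C\epsilon$ and $M_0\le C\epsilon/\delta$.

Put $d=z_2-z_1$, $f_j=f(z_j)$ and $A=\int_0^1f(z_1+\sigma d)\,d\sigma$, so that $\chi(z_2)-\chi(z_1)=Ad$. Up to a positive factor and an additive constant, $h(\chi(z_1),\chi(z_2))$ equals $H_0(d)+P$, where
\begin{align*}
p=2:&\qquad H_0=\frac{\omega^3}{2d},&&P=\frac{\omega^3}{2d}\,\varphi,&&\varphi=\frac{(\sqrt{f_1}+\sqrt{f_2})^2}{4A}-1,\\
p=1:&\qquad H_0=-\omega^2\ln d,&&P=\omega^2\varphi,&&\varphi=\tfrac12\ln f_1+\tfrac12\ln f_2-\ln A .
\end{align*}
Condition (H1) holds with an absolute constant.

The function $\varphi$ is holomorphic for all $z_1,z_2$ in the strip. It is symmetric and vanishes for $z_1=z_2$, so $D\varphi$ vanishes there too. By the chain rule,
\[
|D^2\varphi|\le C\Big(|f''(z_1)|+|f''(z_2)|+\int_0^1|f''(z_1+\sigma d)|\,d\sigma+\epsilon^2\Big).
\]
Suppose that $|z_1-x|\le\delta_1$, $|z_2-x-\omega|\le\delta_1$ and $|d-\omega|\le\omega/2$. Then $z_1+\sigma d$ lies within $\delta_1$ of $x+\sigma\omega$ for $0\le\sigma\le1$. Integrating the last bound in the second variable, starting from $(z_1,z_1)$, gives $|D^j\varphi|\le C\omega^{2-j}M_1(x)$ for $j=0,1,2$. Here $M_1$ is an average of translates of $M_0$. Hence
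\begin{equation}\label{P}
|D^jP|\le C\omega^{4-j}M_1(x)\quad(j=0,1,2),\qquad\int_0^{2\pi}M_1\le C\epsilon,\qquad M_1\le C\epsilon/\delta .
\end{equation}

We have $\E_0(\theta)=\partial_1P(\theta,\theta+\omega)+\partial_2P(\theta-\omega,\theta)$. So \eqref{P} gives $\|\E_0\|_{\delta_1,1}\le C\epsilon\omega^3$ and $\|\E_0'\|_{\delta_1,1}\le C\epsilon\omega^2$. For small $\omega$ we need more. Write
\[
\E_0=\mathcal P'-\nabla_-\mathcal Q,\qquad\mathcal P(\theta)=P(\theta,\theta+\omega),\qquad\mathcal Q(\theta)=\partial_2P(\theta,\theta+\omega).
\]
By \eqref{P}, $\|\mathcal P\|_{\delta_1,1}\le C\epsilon\omega^4$ and $\|\mathcal Q\|_{\delta_1,1}\le C\epsilon\omega^3$. Also $\|\nabla_-\mathcal Q\|_{\varrho,1}\le\omega\|\mathcal Q'\|_{\varrho,1}$. Cauchy's estimate then gives $\|\E_0\|_{\delta_1/2,1}\le C\epsilon\omega^4/\delta$ and $\|\E_0'\|_{\delta_1/4,1}\le C\epsilon\omega^4/\delta^2$.

Now take $\rho=\min\{\omega,\delta_1\}/16$, and suppose that $b:=\omega\sqrt\epsilon/\delta\le1$. The function $m=C\omega^2M_1$ satisfies $m\le Cb$ and $\int_0^{2\pi}m\le C\epsilon\omega^2\le C\rho^2$. Using the first pair of bounds on $\E_0$ when $\omega\ge\delta$, and the second pair when $\omega\le\delta$, we find
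\[
\frac{\|\E_0\|_{\rho,1}}{\rho^2\omega}+\frac{\|\E_0'\|_{\rho,1}}{\rho^2}\le C\epsilon\max\Big\{\frac{\omega^2}{\delta^2},\frac\omega\delta\Big\}\le Cb .
\]
So Proposition~\ref{kam} applies whenever $\omega\le c\delta/\sqrt\epsilon$.

The sequences $t_n=\chi(u(\theta+n\omega))$ then satisfy $E_n=0$ and $T_n\asymp\omega$, so that $V_n\asymp1/\omega$. Given $v\ge V_*$, choose $\omega$ in the family above with $c/(3v)\le\omega\le c/v$, where $c$ is small enough. Since $V_*\ge\sqrt\epsilon/\delta\ge\epsilon$, these sequences are orbits, and they fill an analytic invariant spanning curve $\Gamma$ in the band $16v<V<Cv$. This completes the proof of Theorem~\ref{main}(a).

No orbit can cross $\Gamma$ from below. Indeed, the mapping is continuous and injective on $\{V\ge8\epsilon\}$, and the part of this region under $\Gamma$ is connected. Its image avoids $\Gamma$ and contains points with $V\le12\epsilon$, so the image lies under $\Gamma$. Slower points are sent into $\{|V|\le12\epsilon\}$. Taking $v=\max\{|V_0|,V_*\}$ gives $|V_n|\le C(|V_0|+V_*)$. Together with Lemma~\ref{growth}, this proves Theorem~\ref{main}(b), including the case $r=1$.

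\section{Accelerating orbits and Fermi acceleration}\label{s4}

We now prove Theorem~\ref{main}(c), first for $r<1$. The underlying idea is due to Mather \cite{mather93}: one adds to the action a forcing that acts only in a window, and then shows that minimisers never enter the window. Here the window surrounds the phase $t_*$, and its width is adapted to the velocity.

Put $q_n=\min\{1,\sqrt\epsilon/v_n\}$, and assume that
\[
\Lambda\epsilon\le v_n\le\nu\sqrt\epsilon/\delta,\qquad|v_{n+1}-v_n|\le\nu\epsilon q_n .
\]
The windows will involve a further constant $\kappa\le c_0$. We shall take $\Lambda$ large, $\kappa$ small, and finally $\nu$ so small that $\iota=\nu/\kappa^2$ is small. The constants $c$ and $C$ below do not depend on these choices. Note that $q_n\ge\delta$. With $m_n=\lceil v_n/\sqrt\epsilon\rceil$ we also have
\begin{equation}\label{slowvar}
v_n/2\le v_j\le2v_n\qquad\text{for }|j-n|\le m_n+1,
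\end{equation}
because $|v_j-v_n|\le\nu\epsilon(m_n+1)\le3\nu v_n$.

Let $\zeta_n=\kappa q_n$ and $\gamma_n=v_{n-1}^p-v_n^p$, so that $|\gamma_n|\le C\nu\epsilon q_nv_n^{p-1}$. Let $b_n\ge0$ be the $2\pi$-periodic triangular bump of mean $1$ whose peak is at $t_*$ and whose two sides have horizontal lengths $\kappa\delta/2$ and $\zeta_n/2$. The side of length $\kappa\delta/2$ is placed on the left if $\gamma_n\ge0$, and on the right otherwise. Thus $\gamma_nb_n'$ can be positive only on $J$. The function $\lambda_n(t)=\gamma_n\int_0^t(b_n-1)$ is periodic, and
\begin{equation}\label{lam}
|\lambda_n|\le Cv_n^{p-1},\qquad|\gamma_nb_n|\le C\iota\epsilon v_n^{p-1},\qquad\lambda_n''\le C\iota\,\frac\epsilon\delta\,v_n^{p-1}\mathbf 1_J\quad\text{a.e.}
\end{equation}
We minimise
\[
\mathcal A=\sum_{n=-N}^{N-1}\big[h(t_n,t_{n+1})+v_n^pT_n\big]+\sum_{|n|<N}\lambda_n(t_n)
\]
over all $t_{-N}<\dots<t_N$. A minimiser exists, since $\mathcal A$ is invariant under a common shift by $2\pi$, and each bracket is bounded below and tends to $+\infty$ as $T_n\to0$ or $T_n\to\infty$. The minimiser satisfies
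\begin{equation}\label{forced}
E_n+\gamma_nb_n(t_n)=0\qquad(|n|<N).
\end{equation}
In the first two steps below, $n$ is fixed, $N$ is sufficiently large, and $v=v_n$.

\medskip\noindent\emph{Step 1: $V_n\asymp v$.}
Let $k=\lceil v\rceil\le m_n$. Consider the flights $j=n,\dots,n+k-1$, and put $x_j=vT_j$. Divide the $j$th bracket of $\mathcal A$ by $v^{p-1}$, and subtract $2\ln v$ if $p=1$. By \eqref{slowvar}, the result is at least $c(x_j+|\ln x_j|)-C$. It is at most $C$ if $1\le x_j\le1+2\pi$.

Replace these $k$ flights by equal flights of duration between $1/v$ and $1/v+2\pi/k$, chosen so that the total duration changes by a multiple of $2\pi$. Shift all later collisions by that multiple. Only these $k$ brackets and $k-1$ of the terms $\lambda_j$ change. Minimality and \eqref{lam} give
\[
\sum_{j=n}^{n+k-1}(x_j+|\ln x_j|)\le Ck .
\]
Hence $V_{j_0}\asymp v$ for some $j_0$ in the block. If $k=1$ we are done.

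If $k>1$, then $k\le2v$, so the block has total duration at most $C$. Suppose that $V_j\ge v/C'$ for some constant $C'$. By \eqref{EL}, \eqref{lam} and \eqref{forced}, $|V_j-V_{j-1}|\le5\epsilon\le V_j/2$, provided that $\iota$ is small and $\Lambda$ is large in terms of $C'$. It follows that
\[
|\ln(V_{j-1}/V_j)|\le10\epsilon/V_j\le CT_j .
\]
As $j$ descends from $j_0$ to $n$, the right hand sides add up to a constant that does not depend on $C'$. So we can fix $C'$ large enough for the condition $V_j\ge v/C'$ to persist by induction. This gives $V_n\asymp V_{j_0}\asymp v$.

\medskip\noindent\emph{Step 2: the distance from $t_n$ to $\pm t_*$ modulo $2\pi$ exceeds $\zeta_n/2$.}
Suppose not, and write $\zeta=\zeta_n$ and $m=m_n$. Let $\xi_j=\max\{0,1-|j-n|/m\}$, and let $F(x)$ be the action of the sequence $t_j+x\xi_j$, for $|x|\le\zeta$. By Step 1 and \eqref{slowvar}, the flights that are affected have $T_j\asymp1/v$. They change by at most $\zeta\le\kappa/v$. For small $\kappa$ their velocities therefore remain $\asymp v$ throughout the deformation.

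Denote the two ends of a flight by unprimed and primed quantities. The second derivative of $h$ with respect to $x$ is
\[
\frac{[(V-\dot s)\xi-(V+\dot s')\xi']^2}{T}-V(\ddot s\,\xi^2+\ddot s'\xi'^2)\qquad\text{or}\qquad\frac{2(\xi-\xi')^2}{T^2}-(\ddot s\,\xi^2+\ddot s'\xi'^2),
\]
for $p=2$ and $p=1$ respectively. The sum of the first terms over all flights is at most
\[
Cv^{p-1}(v^2/m+\epsilon^2m)\le Cv^{p-1}\,v\sqrt\epsilon .
\]
The remaining terms, together with $\lambda_j''\xi_j^2$, can be grouped by collision. For small $\iota$, Lemma~\ref{wall} and \eqref{lam} bound the coefficient of $v^{p-1}\xi_j^2$ by $-c\epsilon/\delta$ when $t_j+x\xi_j\in J$, and by $C\epsilon$ otherwise. There are $2(m-1)\le2v/\sqrt\epsilon$ indices $j\ne n$ with $\xi_j\ne0$. Consequently, for almost every $x$,
\begin{equation}\label{Fpp}
v^{1-p}F''(x)\le Cv\sqrt\epsilon+\begin{cases}-c\epsilon/\delta&\text{if }t_n+x\in J,\\ C\epsilon&\text{otherwise}.\end{cases}
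\end{equation}
Since $F'$ is Lipschitz, minimality requires
\[
D:=v^{1-p}\int_{-\zeta}^{\zeta}(\zeta-|x|)F''(x)\,dx=v^{1-p}\big[F(\zeta)+F(-\zeta)-2F(0)\big]\ge0 .
\]

If $3\zeta/2\le c_0\delta$, then $t_n+x\in J$ for all $|x|\le\zeta$. Since $v\sqrt\epsilon\le\nu\epsilon/\delta$, we get $D\le\zeta^2(C\nu-c)\epsilon/\delta<0$.

If $3\zeta/2>c_0\delta$, then $t_n+x\in J$ on an interval of length $c_0\delta/3$ contained in $|x|\le3\zeta/4$. Since $\zeta v\sqrt\epsilon\le\kappa\epsilon$ and $\zeta\le\kappa$, we get
\[
D\le C\zeta^2(v\sqrt\epsilon+\epsilon)-c\epsilon\zeta\le(C\kappa-c)\epsilon\zeta<0 .
\]
Both cases contradict $D\ge0$.

\medskip\noindent\emph{Step 3: passage to the limit.}
By Step 2, $b_n(t_n)=0$, so \eqref{forced} reduces to $E_n=0$. Normalise $t_0\in[0,2\pi]$ and let $N\to\infty$. By Step 1, a diagonal subsequence converges to a sequence with $E_n=0$ and $V_n\asymp v_n$ for every $n$. For large $\Lambda$ we have $V_n\ge8\epsilon$, so the limit is an orbit. It stays at distance at least $\zeta_n/2$ from $\pm t_*$.

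Finally, let $(v_n)$ be given for $r=1$. For $r<1$ close to $1$, the sequence $\min\{v_n,\nu\sqrt\epsilon/\delta\}$ satisfies our assumptions. Take the corresponding orbits, let $r\to1$, and pass to a diagonal subsequence once more. For each $n$, the time $t_n$ keeps a fixed distance from $\pm\pi/2$, and away from these phases $s$ and $\dot s$ converge uniformly. The limit is therefore an orbit of the model with $r=1$ that never meets a discontinuity, and it has $V_n\asymp v_n$. This proves Theorem~\ref{main}(c). \qed

\begin{proof}[Proof of Corollary~\ref{cor}]
The upper bound follows from Theorem~\ref{main}(b) and $|V_n|\le|V_0|+4\epsilon n$.

For the lower bound, suppose first that the interval $[C\epsilon,cV_*]$ in Theorem~\ref{main}(c) is not empty. Put $v_n=C\epsilon$ for $n\le0$. Let $v_n$ then increase at the largest permitted rate until it reaches $cV_*$, and keep it constant afterwards. Before that level is reached, each step raises either $v_n$ by $c\epsilon$ or $v_n^2$ by at least $c\epsilon^{3/2}$. Hence $v_n\ge c\min\{\epsilon n,\epsilon^{3/4}n^{1/2},V_*\}$. The corresponding orbit starts slow. Its velocities are positive, and averaging over $n/2\le j\le n$ gives the bound.

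If the interval is empty, then $V_*\le C\epsilon$. Any orbit on the curve given by Theorem~\ref{main}(a) with $v=V_*$ is then slow and has $V_n>V_*$ for all $n$.
\end{proof}

For $r=1$ and fixed $\epsilon$, the orbit just constructed has $V_n$ of order $n^{1/2}$, and hence $t_n-t_0$ of order $n^{1/2}$. Its velocity grows linearly in time, and by Theorem~\ref{main}(b) no faster growth in $n$ is possible.

\section{Conclusions}\label{s5}

We have shown that the lowest invariant spanning curve of the crank driven model has height of order $\sqrt{\epsilon/(1-r)}$, for the complete and the simplified mappings. This single law joins the familiar $\sqrt\epsilon$ scaling of the sinusoidal wall to the divergence at $r=1$. For fixed $\epsilon$, the largest average velocity of an initially slow particle grows like $n^{1/2}$, crosses over after a number of collisions of order $\mu^{-1}$, and saturates at order $\mu^{-1/2}$. The proofs for $r<1$ use the wall only through Lemma~\ref{wall}, so they apply to other rounded corners with the same properties.

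Three points remain open. First, we have not determined the prefactor of $V_*$, beyond the bound \eqref{explicit}. Second, in the $n^{1/2}$ regime our two bounds differ by a factor $\epsilon^{1/4}$. Third, for the ensemble average of \cite{ls} we have proved only the upper bound $V_{\rm sat}\le CV_*$. A matching lower bound would need information on how typical orbits fill the chaotic sea.

\section*{Appendix}

We prove Proposition~\ref{kam}. The iteration is the Lagrangian scheme of Levi and Moser \cite{levimoser}, and the small divisors are summed as in R\"ussmann \cite{russ}. What is specific here is the choice of norms and the separate first step. In this Appendix, constants depend only on $K$.

\medskip\noindent\emph{Small divisors.}
Let $n_0=1/\min\{\omega,1\}$ and $n\ge n_0$. By \eqref{dio}, the points $e^{ik\omega}$ with $|k|\le n$ are at mutual distance at least $1/(4n)$. Hence $\sum_{0<|k|\le n}|e^{ik\omega}-1|^{-2}\le Cn^2$. Summing over $|k|\le n_0$ and over the blocks $2^{j-1}n_0<|k|\le2^jn_0$ gives, for $0<\sigma\le\rho$,
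\begin{equation}\label{sums}
\sum_{k\ne0}\frac{e^{-\sigma|k|}}{|e^{ik\omega}-1|^2}\le\frac C{\sigma^2},\qquad
\sum_{k\ne0}\frac{\min\{\omega,1/|k|\}\,e^{-\sigma|k|}}{|e^{ik\omega}-1|^2}\le\frac C\sigma .
\end{equation}
The Fourier coefficients of $F$ satisfy $|F_k|\le\|F\|_{\varrho,1}e^{-\varrho|k|}$ and $\sum|F_k|^2e^{2\varrho|k|}\le C\|F\|_{\varrho,2}^2$. Let $F$ have zero mean, and let $Y$ be the zero mean solution of $\nabla_\pm Y=F$. The first sum in \eqref{sums}, with Parseval's identity and the Cauchy--Schwarz inequality respectively, gives
\begin{equation}\label{coh}
\|Y\|_{\varrho-\sigma,2}\le C\sigma^{-1}\|F\|_{\varrho,1},\qquad\|Y\|_{\varrho-\sigma,\infty}\le C\sigma^{-1}\|F\|_{\varrho,2}.
\end{equation}
Note also that $u'\E(u)$ always has zero mean, because its integral is that of $\frac d{d\theta}H(u,u^+)$.

\medskip\noindent\emph{First step.}
Let $\psi$ be the zero mean solution of $\nabla_-\nabla_+\psi=\E_0$. By (H3), the Fourier coefficients of $\E_0$ are at most $\eta\rho^2\min\{\omega,1/|k|\}e^{-\rho|k|}$ in modulus. The second sum in \eqref{sums} gives $\|\psi\|_{3\rho/4,\infty}\le C\eta\rho$. On each horizontal line $\int|\nabla_+\psi|^2=-\int\overline\psi\,\E_0$, so
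\[
\|\nabla_+\psi\|_{3\rho/4,2}^2\le C\eta^2\rho^3\omega .
\]
Put $u_1=\id+\psi$. Since
\[
\E(u)=-H_0'(\nabla_+u)+H_0'(\nabla_-u)+\partial_1P(u,u^+)+\partial_2P(u^-,u),
\]
(H1) and (H2) give, with $x=\re\theta$,
\[
|\E(u_1)|\le\frac C\omega\big(|\nabla_+\psi|^2+|\nabla_-\psi|^2\big)+C\big(m(x)+m(x-\omega)\big)\|\psi\|_{3\rho/4,\infty}.
\]
Using Cauchy's estimate as well, we obtain
\begin{equation}\label{first}
\|\E(u_1)\|_{\rho/2,1}\le C\eta\rho^3,\qquad\|\psi'\|_{\rho/2,\infty}\le C\eta,\qquad\|\nabla_+\psi'\|_{\rho/2,2}\le C\eta\sqrt{\rho\omega}.
\end{equation}

\medskip\noindent\emph{Iteration.}
Set $\varrho_1=\rho/2$, $\sigma_n=2^{-n}\rho/12$ and $\varrho_{n+1}=\varrho_n-3\sigma_n$, so that $\varrho_n>\rho/4$. Let $e_n=\rho^{-3}\|\E(u_n)\|_{\varrho_n,1}$. Suppose that $u=u_n$ satisfies
\begin{equation}\label{ind}
\|u-\id\|_{\varrho_n,\infty}\le\tau\rho,\qquad\|u'-1\|_{\varrho_n,\infty}\le\tau,\qquad\|\nabla_+u'\|_{\varrho_n,2}\le\tau\sqrt{\rho\omega}.
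\end{equation}
We fix $\tau=\tau(K)\le1/4$ so small that, for small $\eta$, the function $a=-\partial_{12}H(u,u^+)\,u'\,u'^+$ obeys $|a-1|\le1/2$. This is possible by (H1) and (H2).

Differentiating $\E(u)$ in $\theta$ gives $D\E(u)u'=(\E(u))'$. A direct computation then shows that, for any periodic $w$,
\begin{equation}\label{LM}
u'\,D\E(u)(u'w)=u'w\,(\E(u))'-\nabla_-(a\nabla_+w).
\end{equation}
Let $Y$ be the zero mean solution of $\nabla_-Y=u'\E(u)$. Choose a constant $Y_0$ such that $Z=(Y+Y_0)/a$ has zero mean; then $|Y_0|\le C\|Y\|_{L^2(0,2\pi)}$. Let $w$ be the zero mean solution of $\nabla_+w=Z$. By \eqref{coh},
\[
\|Z\|_{\varrho_n-\sigma_n,2}\le C2^ne_n\rho^2,\qquad\|w\|_{\varrho_n-2\sigma_n,\infty}\le C4^ne_n\rho .
\]
Put $\psi_n=u'w$ and $u_{n+1}=u+\psi_n$. Since $\nabla_+\psi_n=u'^+Z+w\nabla_+u'$ and $\rho\le\omega$, on the strip of width $\varrho_n-2\sigma_n$ we have
\begin{equation}\label{corr}
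\|\psi_n\|_\infty\le C4^ne_n\rho,\qquad\|\nabla_+\psi_n\|_2\le C4^ne_n\rho\sqrt{\rho\omega}.
\end{equation}
By Cauchy's estimate, on the strip of width $\varrho_{n+1}$ the three quantities in \eqref{ind} increase by at most $C8^ne_n$ times $\rho$, $1$ and $\sqrt{\rho\omega}$ respectively.

By \eqref{LM}, $\E(u_{n+1})=w\,(\E(u))'+R$, where $R$ is the Taylor remainder of $\E$. The first term has norm $\|\cdot\|_{\varrho_{n+1},1}$ at most $C8^ne_n^2\rho^3$. As long as $4^ne_n$ is small, the arguments of $P$ lie in the polydiscs of half the radius of $\Delta_x$ and $\Delta_{x-\omega}$. There (H2) and Cauchy's estimate bound $|D^3P|$ by $Cm(x)/\rho$ and $Cm(x-\omega)/\rho$. Thus
\[
|R|\le\frac C\omega\big(|\nabla_+\psi_n|^2+|\nabla_-\psi_n|^2\big)+\frac C\rho\big(m(x)+m(x-\omega)\big)\|\psi_n\|_\infty^2 .
\]
By \eqref{corr} and $\int_0^{2\pi}m\le K\rho^2$, we get $\|R\|_{\varrho_{n+1},1}\le C16^ne_n^2\rho^3$. Altogether,
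\[
e_{n+1}\le C16^ne_n^2,\qquad e_1\le C\eta .
\]
For small $\eta$, induction gives $e_n\le16^{1-n}e_1$, so that $\sum8^ne_n\le C\eta$. With \eqref{first}, this shows that \eqref{ind} persists for all $n$. The functions $u_n$ are real on the real axis and converge uniformly for $|\im\theta|\le\rho/4$. Their limit solves $\E(u)=0$ and has $|u'-1|\le1/2$. \qed

\begin{thebibliography}{99}
\bibitem{ulam} S.~M. Ulam, On some statistical properties of dynamical systems, \emph{Proc. 4th Berkeley Sympos. Math. Statist. Prob.}, vol.~3 (1961) 315.
\bibitem{llc} A.~J. Lichtenberg, M.~A. Lieberman and R.~H. Cohen, Fermi acceleration revisited, \emph{Physica D} \textbf{1} (1980) 291.
\bibitem{pust} L.~D. Pustyl'nikov, On Ulam's problem, \emph{Theor. Math. Phys.} \textbf{57} (1983) 1035.
\bibitem{ll} S. Laederich and M. Levi, Invariant curves and time-dependent potentials, \emph{Ergodic Theory Dynam. Systems} \textbf{11} (1991) 365.
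\bibitem{zh} V. Zharnitsky, Instability in Fermi--Ulam `ping-pong' problem, \emph{Nonlinearity} \textbf{11} (1998) 1481.
\bibitem{dd1} J. De Simoi and D. Dolgopyat, Dynamics of some piecewise smooth Fermi--Ulam models, \emph{Chaos} \textbf{22} (2012) 026124; arXiv:1112.2400.
\bibitem{dd2} J. De Simoi and D. Dolgopyat, Dispersing Fermi--Ulam models, arXiv:2003.00053.
\bibitem{dz} C. Dong and J. Zhou, On the original Ulam's problem and its quantization, arXiv:2506.01684.
\bibitem{lms} E.~D. Leonel, P.~V.~E. McClintock and J.~K.~L. da Silva, Fermi--Ulam accelerator model under scaling analysis, \emph{Phys. Rev. Lett.} \textbf{93} (2004) 014101.
\bibitem{herman} M.~R. Herman, \emph{Sur les courbes invariantes par les diff\'eomorphismes de l'anneau}, vol.~1, Ast\'erisque \textbf{103--104} (1983).
\bibitem{mather84} J.~N. Mather, Non-existence of invariant circles, \emph{Ergodic Theory Dynam. Systems} \textbf{4} (1984) 301.
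\bibitem{mp} R.~S. MacKay and I.~C. Percival, Converse KAM: theory and practice, \emph{Commun. Math. Phys.} \textbf{98} (1985) 469.
\bibitem{maro} S. Mar\`o, Diffusion and chaos in a bouncing ball model, arXiv:2004.09921.
\bibitem{lm} J. Lamas and S. Mar\`o, Breaking of invariant curves: from the Fermi--Ulam map to the breathing circle billiard, arXiv:2605.19493.
\bibitem{ls} E.~D. Leonel and M.~R. Silva, A bouncing ball model with two nonlinearities: a prototype for Fermi acceleration, \emph{J. Phys. A} \textbf{41} (2008) 015104; arXiv:0903.1836.
\bibitem{mather93} J.~N. Mather, Variational construction of connecting orbits, \emph{Ann. Inst. Fourier} \textbf{43} (1993) 1349.
\bibitem{levimoser} M. Levi and J. Moser, A Lagrangian proof of the invariant curve theorem for twist mappings, \emph{Proc. Sympos. Pure Math.} \textbf{69} (2001) 733.
\bibitem{russ} H. R\"ussmann, On optimal estimates for the solutions of linear difference equations on the circle, \emph{Celestial Mech.} \textbf{14} (1976) 33.
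\end{thebibliography}

\end{document}
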